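\documentclass{article}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{result}{Main Result}
\def\EE{{\mathbb{E}}}

\title{Metering Discovery: A Short Proof of the Partial-Progress Sharing Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A researcher who solves one step of a large project can publish it, or keep it
and gain a head start on the next step. Banerjee, Goel and Krishnaswamy gave
conditions on the rewards under which immediate publication is a subgame perfect
equilibrium, for any acyclic network of subtasks. Their proof is a double
induction on what the different agents know.

We prove their theorem by comparing two rates. An imaginary meter advances by a
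fixed amount when a subtask is first solved, so its final reading is the same
under all strategies. The conditions on the rewards say that the rivals of a
deviating agent always earn at least as fast as the meter runs. No induction is
needed, and no classification of deviations. The comparison covers lines,
general networks and split effort, and it yields a condition that is necessary as
well as sufficient. A second meter gives the known bounds on the time to finish
the project.
\end{abstract}

\section{Introduction}\label{sec:intro}

Scientific credit goes to whoever publishes first. This rule pulls in two
directions when a problem has several stages. Publishing an intermediate result
secures the credit for it, but it also brings every competitor to the next stage.
Silence preserves the lead, while the others spend their time on a problem that
has already been solved.

Banerjee, Goel and Krishnaswamy \cite{BGK} showed that suitable rewards resolve
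this conflict in favor of \emph{partial-progress sharing} (PPS). Their main
theorem has one form for projects arranged in a line and one for general
dependency networks \cite[Theorems 2.1 and 3.1]{BGK}. In this paper we derive
both forms from the following observations.
\begin{itemize}[noitemsep]
\item \emph{The total reward is fixed, so an agent gains only if her rivals lose.}
\item \emph{Each subtask is solved for the first time exactly once, whatever the
agents do.}
\end{itemize}

\subsection{A Model of Competition for Credit}

We work with the \emph{Treasure-hunt game} of \cite{BGK}; the formal rules are in
Section~\ref{ssec:rules}. There are $n$ agents and $m$ subtasks. The subtasks
are the edges of a directed acyclic graph, and $u$ \emph{precedes} $v$ if $v$ is
reachable from $u$. An agent can attempt a subtask once she knows the solutions
of all its predecessors. At full effort, agent $i$ solves $u$ at the exponential
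rate $a_i(u)$, her \emph{aptitude}. The first agent to publish a solution of $u$
receives $R_u$.

\begin{definition}[\textbf{PPS}]
An agent follows PPS if she publishes every solution as soon as she holds it.
\end{definition}

\begin{definition}[\textbf{Separable aptitudes}]
The SA model is the case $a_i(u)=a_is_u$. We then write $A=\sum_i a_i$.
\end{definition}

Put $a(u)=\sum_j a_j(u)$ and $a_{-i}(u)=a(u)-a_i(u)$. The \emph{virtual reward}
of \cite{BGK} is
\[
\gamma_i(u)=\frac{R_u\,a_i(u)\,a_{-i}(u)}{a(u)}.
\]

\subsection{A Warmup Example}

The method can be seen on the first example of \cite{BGK}.

\begin{example}
Two identical agents face two subtasks $p,q$, where $p$ precedes $q$. Each agent
solves $p$ at rate $2$ and $q$ at rate $1$. Agent $2$ follows PPS. Agent $1$, if
she is first to solve $p$, keeps it secret until the next breakthrough.

Let a meter advance by half the reward of a subtask when that subtask is first
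solved. It ends at $(R_p+R_q)/2$, the share that agent $2$ expects under PPS.
While both agents work on the same subtask, agent $2$ earns exactly as fast as
the meter runs. While agent $1$ hides $p$, agent $2$ earns at rate $2R_p$ and the
meter runs at rate $R_q/2$. This phase occurs with probability $1/2$ and has mean
length $1/3$. So secrecy transfers
$\frac16(R_q/2-2R_p)=(R_q-4R_p)/12$ to agent $1$ in expectation, and it pays
exactly when $R_q>4R_p$.
\end{example}

\subsection{Overview of the Results}

\noindent\textbf{Linear networks.} We begin with Theorem 2.1 of \cite{BGK},
written with its denominators cleared.

\begin{result}
On a line, suppose that $\gamma_i(v)\le R_ua_{-i}(u)$ for every agent $i$
whenever $u$ precedes $v$. Then PPS is a subgame perfect equilibrium.
\end{result}

\noindent\textbf{Acyclic networks.} Number the subtasks so that each comes after
its predecessors. The agents \emph{herd} if they all work on the lowest-numbered
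unpublished subtask.

\begin{result}
PPS with herding is a subgame perfect equilibrium if and only if, for every agent
$i$ and all $u<v$,
\[
\gamma_i(v)\le
\begin{cases}
R_ua_{-i}(u)&\text{if $u$ precedes $v$,}\\
\gamma_i(u)&\text{otherwise.}
\end{cases}
\]
\end{result}

\begin{itemize}[noitemsep]
\item Theorem 3.1 of \cite{BGK} assumes $\gamma_i(v)<\gamma_i(u)$ for all $u<v$.
It is a special case (Corollary~\ref{cor:BGK}).
\item In the SA model the agents may split their effort among tied subtasks, and
no coalition gains by deviating. This is Theorem 3.2 of \cite{BGK}, and
Theorem~\ref{thm:SA} below.
\end{itemize}

\noindent\textbf{Efficiency.} The \emph{makespan} is the time by which every
subtask has been solved. The next statement contains Theorems 4.1 and 4.2 of
\cite{BGK}, the first of which has $m$ in place of $\min\{m,n\}$.

\begin{result}
The expected makespan of PPS with herding is at most $\min\{m,n\}$ times the
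optimum. In the SA model, every profile in which all agents follow PPS is optimal.
\end{result}

\noindent\textbf{What is simpler.} The proofs in \cite{BGK} induct on pairs of
knowledge sets. At each step they reduce an arbitrary deviation to a single delay,
and then expand and subtract continuation payoffs, case by case. Split effort
needs a further induction. Here all of this is replaced by one accounting
identity (Lemma~\ref{lem:meter}), valid for every deviation. Each theorem then
comes down to comparing two numbers at a single instant.

\subsection{Related Work}

The model, the virtual rewards, the sufficient conditions and the formula for the
equilibrium payoff are due to \cite{BGK}. The differences of rates that we bound
appear there, up to normalization, inside the induction steps. Our contribution is
the meter that adds them up directly, together with the sharpenings noted above.

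Boyer \cite{Boyer} studies the publication of intermediate results in a sequential
model. Heesen \cite{Heesen} shows, for sequential projects with credit
proportional to difficulty, that the sharing equilibrium is unique and strict; we
do not address uniqueness. Bergstrom, Foster and Song \cite[Proposition 4]{BFS}
add costs of participation to the linear game. They follow the double induction
of \cite{BGK}.

The tools we use are classical. Lemma~\ref{lem:rate} is a finite case of the
compensation formula for point processes \cite{Bremaud}, and we include a proof.
Certifying optimality through an inequality between rates is the martingale
verification method of stochastic control \cite{BV}. Subtracting payments whose
total does not depend on the policy is also the idea behind potential-based reward
shaping \cite{NHR}.

\medskip
\noindent\textbf{Outline.} Section~\ref{sec:line} sets up the meter and treats
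lines, and Section~\ref{sec:dag} treats acyclic networks. Section~\ref{sec:eff}
concerns the makespan. Section~\ref{sec:disc} discusses the scope of the argument,
with two supporting examples in Section~\ref{sec:add}.

\section{Sharing on Linear Subtask-Networks}\label{sec:line}

\subsection{Rules of the Game}\label{ssec:rules}

The rules, and the two lemmas that follow them, apply to every acyclic network.
\begin{itemize}[noitemsep]
\item \textbf{Data.} There are $n\ge2$ agents, with aptitudes $a_j(u)>0$ and
rewards $R_u\ge0$. The subtasks are numbered $1,\dots,m$, each after its
predecessors.
\item \textbf{Work.} A subtask is \emph{available} to an agent if she knows the
solutions of its predecessors but not its own. At each time, agent $j$ chooses a
distribution $x_j$ over her available subtasks, if she has any. Given the past,
she solves $u$ at rate $x_j(u)a_j(u)$, independently of the other agents. We call
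such an event a \emph{breakthrough}.
\item \textbf{Disclosure.} At any time an agent may publish a solution that she
holds, or tell it to chosen agents. The first to publish $u$ receives $R_u$. An
agent who follows PPS also publishes what she is told.
\item \textbf{Strategies.} An agent observes her own progress and what is disclosed
to her. Her choices may depend on these observations, on the time, and on private
randomness, in any measurable way.
\end{itemize}

Fix a nonempty proper set $C$ of potential deviators. The reader interested only
in equilibrium can take $C=\{i\}$. The other agents, the \emph{rivals}, follow
PPS, and so they know exactly the published solutions. A subtask is
\emph{unsolved} if no agent knows its solution. In particular, every unsolved
subtask is unpublished.

As in \cite{BGK}, a \emph{subgame} starts from a position in which some solutions
are public and the deviators may hold others in secret.\footnote{A position in
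which a rival holds an unpublished solution lasts for no time. A deviator can
compete for that reward only by publishing at once, as PPS prescribes, and a
subgame of the stated kind follows.} A profile is \emph{subgame perfect} if no
single agent gains by deviating in any subgame. Its payoffs are \emph{in the core}
if no coalition can increase its total expected payoff while the others keep to
the profile. The coalition of all agents already receives every reward, so proper
coalitions are the only ones to check.

\subsection{The Meter}

\begin{lemma}\label{lem:rate}
Suppose that a breakthrough by $j$ on $u$ triggers a payment $h_j(u)\ge0$, which
may depend on the preceding history. Under any strategies, the expected total
payment is $\EE\int_0^\infty r\,dt$, where $r=\sum_{j,u}x_j(u)a_j(u)h_j(u)$.
\end{lemma}

\begin{proof}
The breakthroughs cut time into at most $nm+1$ intervals. Condition on the private
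randomness and on the history at the start of one interval. Until it ends, all
efforts and payments are deterministic functions of the elapsed time $t$. Let
$S(t)$ be the probability that it lasts longer than $t$. The density for it to end
at $t$ with $j$ solving $u$ is $S(t)x_j(u)a_j(u)$. So the expected payment at its
end is $\int S(t)r(t)\,dt$, which is also the expected integral of $r$ over the
interval. Now sum over the intervals.
\end{proof}

Let $a_C(u)$ and $a_{-C}(u)$ be the total aptitudes of $C$ and of the rivals. Set
\[
w(u)=R_u\frac{a_{-C}(u)}{a(u)},\qquad \gamma_C(u)=w(u)a_C(u).
\]
Thus $w(u)$ is the rivals' share of $R_u$ in an open race for $u$, and
$\gamma_{\{i\}}=\gamma_i$. The only algebra we need is
\begin{equation}\label{eq:split}
w(u)a_{-C}(u)+\gamma_C(u)=w(u)a(u)=R_ua_{-C}(u).
\end{equation}
The \emph{meter} advances by $w(u)$ when $u$ is first solved, by anyone, whether
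or not the solution is published. The rate of the meter and the rate at which the
rivals earn are
\[
\mu=\sum_{j}\ \sum_{u\text{ unsolved}}x_j(u)a_j(u)w(u),
\qquad
\rho=\sum_{j\notin C}\ \sum_{u}x_j(u)a_j(u)R_u .
\]

\begin{lemma}\label{lem:meter}
In a given subgame, let $R$ be the sum of $R_u$ over the initially unpublished
subtasks, and $W$ the sum of $w(u)$ over the initially unsolved ones. Whatever $C$
does, its expected payoff is at most
\[
R-W+\EE\int_0^\infty(\mu-\rho)\,dt,
\]
with equality if $C$ tells the rivals nothing in private.
\end{lemma}

\begin{proof}
While anything remains unpublished, the rivals publish at rate at least
$\min_{j,u}a_j(u)>0$. So almost surely every subtask is solved and published.
Hence the rewards paid total $R$ and the meter ends at $W$. By
Lemma~\ref{lem:rate}, $W=\EE\int\mu\,dt$. By the same lemma, the rivals expect
$\EE\int\rho\,dt$ from their own breakthroughs. They earn more only by publishing
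what $C$ tells them, and $C$ receives the rest of $R$.
\end{proof}

To show that conforming to a PPS profile is optimal for $C$ in every subgame, it
therefore suffices to check that
\begin{equation}\label{eq:test}
\mu\le\rho\ \text{ whatever $C$ does,}\qquad\text{and}\qquad
\mu=\rho\ \text{ when $C$ conforms.}
\end{equation}
Indeed, conforming then earns $R-W$, and nothing earns more. For PPS with herding
the equality is automatic. Once $C$ has published its secrets, everyone works on
one unsolved subtask $u$, and $\mu=w(u)a(u)=\rho$ by \eqref{eq:split}.

\subsection{Equilibrium and the Core on a Line}

\begin{theorem}\label{thm:line}
On a line, suppose that $\gamma_C(v)\le R_ua_{-C}(u)$ whenever $u$ precedes $v$.
Then $C$ cannot gain by deviating from PPS in any subgame.
\end{theorem}

\begin{proof}
The rivals work on the first unpublished subtask $u$, so $\rho=R_ua_{-C}(u)$. If
nothing is unsolved, then $\mu=0$. Otherwise only work on the first unsolved
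subtask $v$ moves the meter. If $v=u$, then $\mu\le w(u)a(u)=\rho$. If $v>u$, then
only $C$ can work on $v$, and $\mu\le\gamma_C(v)\le\rho$. This verifies
\eqref{eq:test}.
\end{proof}

Taking $C=\{i\}$ proves Main Result 1. Taking all coalitions gives the condition
of \cite[Theorem 2.2]{BGK} for the payoffs to be in the core. In the SA model the
hypothesis reads $R_us_u\ge(a_C/A)R_vs_v$, where $a_C=\sum_{i\in C}a_i$. This
gives the thresholds of \cite{BGK} for the ratio $R_us_u/R_vs_v$, namely
$\max_i a_i/A$ for equilibrium and $1-\min_i a_i/A$ for the core.

\section{Sharing on General Acyclic Networks}\label{sec:dag}

An agent now also chooses where to work. The meter needs no change.

\begin{theorem}\label{thm:dag}
PPS with herding is subgame perfect if and only if, for every agent $i$ and all
$u<v$,
\begin{enumerate}[label=(\alph*),noitemsep]
\item $\gamma_i(v)\le R_ua_{-i}(u)$ if $u$ precedes $v$;
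\item $\gamma_i(v)\le\gamma_i(u)$ if $u$ does not precede $v$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Take $C=\{i\}$, and let $u$ be the lowest-numbered unpublished
subtask. The rivals work on $u$, so $\rho=R_ua_{-i}(u)$. Agent $i$ contributes to
$\mu$ an average of the numbers $\gamma_i(v)$ over the subtasks $v$ available to
her, or zero if there are none. All these $v$ are unpublished, so $v\ge u$.
\begin{itemize}[noitemsep]
\item If $i$ knows $u$, the rivals do not move the meter. Each available $v$ has
$\gamma_i(v)\le\rho$, by (a), or by (b) and $\gamma_i(u)\le\rho$.
\item If $i$ does not know $u$, the rivals contribute $\rho-\gamma_i(u)$, by
\eqref{eq:split}. No $v$ available to her is preceded by $u$, so
$\gamma_i(v)\le\gamma_i(u)$ by (b).
\end{itemize}
In both cases $\mu\le\rho$, which verifies \eqref{eq:test}.

\emph{Necessity.} Suppose that the condition fails for $i$ and $u<v$. Start with
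$1,\dots,u-1$ published and with $i$ holding the remaining predecessors of $v$.
She then knows $u$ exactly when $u$ precedes $v$. Let her work silently on $v$
until the next breakthrough, and conform afterwards. Until that breakthrough,
$\mu-\rho$ equals $\gamma_i(v)-R_ua_{-i}(u)$ in case (a) and
$\gamma_i(v)-\gamma_i(u)$ in case (b), so it is positive. Afterwards it is zero.
By Lemma~\ref{lem:meter} she expects more than $R-W$, the payoff from conforming.
\end{proof}

\begin{corollary}[{\cite[Theorem 3.1]{BGK}}]\label{cor:BGK}
Suppose that the virtual rewards $\gamma_i$ of all agents rank the subtasks in the
same strict order, and that each subtask ranks below its predecessors. Then it is
a subgame perfect equilibrium for every agent to follow PPS and to work on the
available subtask of largest virtual reward.
\end{corollary}

\begin{proof}
Number the subtasks by decreasing virtual reward. The stated profile is then PPS
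with herding. For $u<v$ we have $\gamma_i(v)<\gamma_i(u)\le R_ua_{-i}(u)$, so (a)
and (b) hold.
\end{proof}

With separable aptitudes the rivals need not herd, and $C$ can be any coalition.

\begin{theorem}[{\cite[Theorem 3.2]{BGK}}]\label{thm:SA}
In the SA model, suppose that $R_us_u\ge R_vs_v$ whenever $u$ precedes $v$. Let
every agent follow PPS and divide her effort, in any manner, among the available
subtasks that maximize $R_us_u$. This profile is subgame perfect, and its payoffs
are in the core.
\end{theorem}

\begin{proof}
Let $c$ be the largest value of $R_us_u$ over the unpublished subtasks. The
lowest-numbered maximizer is available to the rivals, since an unpublished
predecessor would also be a maximizer. Hence $\rho=\theta Ac$, where
$\theta=\sum_{j\notin C}a_j/A$. Also $w(u)=\theta R_u$, so a unit of effort by $j$
on an unsolved $u$ adds $\theta a_jR_us_u\le\theta a_jc$ to $\mu$. Summing over
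$j$ gives $\mu\le\rho$. When $C$ conforms, all effort goes to unsolved maximizers,
and equality holds. This verifies \eqref{eq:test}.
\end{proof}

\section{The Efficiency of Sharing}\label{sec:eff}

Let $T$ be the makespan, and put $H=\sum_u1/a(u)$. We use a second meter, which
advances by $1/a(u)$ when $u$ is first solved. For any policy under which $T$ is
almost surely finite, Lemma~\ref{lem:rate} gives
\begin{equation}\label{eq:time}
H=\EE\int_0^T\nu\,dt,\qquad\text{where}\quad
\nu=\sum_j\ \sum_{u\text{ unsolved}}x_j(u)\frac{a_j(u)}{a(u)}.
\end{equation}
This covers all PPS profiles, and all centralized policies with $\EE T<\infty$.
Policies with $\EE T=\infty$ satisfy the lower bounds below trivially.

\begin{theorem}
PPS with herding has $\EE T=H$, and every policy has $\EE T\ge H/\min\{m,n\}$.
\end{theorem}

\begin{proof}
Under PPS with herding, $\nu=1$ until time $T$. Under any policy, each agent
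contributes at most $1$ to $\nu$, and so does each subtask. Apply \eqref{eq:time}.
\end{proof}

\begin{theorem}
In the SA model every policy has $\EE T\ge H$, with equality whenever all agents
follow PPS.
\end{theorem}

\begin{proof}
Here $a_j(u)/a(u)=a_j/A$, so $\nu\le1$. Under PPS all effort goes to unsolved
subtasks, so $\nu=1$ until time $T$. Apply \eqref{eq:time}.
\end{proof}

\section{Discussion}\label{sec:disc}

The meter gives the two conditions of Theorem~\ref{thm:dag} a direct meaning. The
virtual reward $\gamma_i(v)$ is the rate at which the work of agent $i$ on $v$
erodes her rivals' share. Condition (a) compares it with the rate at which she
loses a secret result to them. Condition (b) compares it with the rate she would
achieve by joining their race. The bound $\mu\le\rho$ holds at every instant, so
it would survive if the deviators could idle or could observe the whole history.

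Private disclosure is permitted in \cite{BGK}, but the proofs there consider only
public disclosure. We cover both, with the convention that an agent who follows
PPS publishes what she is told and collects the reward. Example~\ref{eg:private}
shows that the theorem for lines would fail if recipients stayed silent.

Two further groups of statements in \cite{BGK} are not reproved here. The first
concerns uniqueness in the presence of Stackelberg agents. The second is
\cite[Theorem 6.2]{BGK}, on coalitions with general aptitudes in general networks.
Its proof treats a coalition as one agent, but the members of a coalition can
specialize, and Example~\ref{eg:core} shows that this can be profitable. The proof
of Theorem~\ref{thm:SA} does not rely on that result.

\section{Additional Examples}\label{sec:add}

In both examples there are three agents and two subtasks, each with reward $1$.

\begin{example}\label{eg:private}
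Let $p$ precede $q$, with aptitudes $(10,10,1)$ for $p$ and $(10,1,10)$ for $q$.
The hypothesis of Main Result 1 holds, since $\gamma_i(q)\le10<a_{-i}(p)$. Suppose
that agent $1$ has solved $p$. Publishing gives her $1+10/21$ in expectation.
Suppose instead that she tells only agent $2$, who moves on to $q$ without
publishing $p$. Then agent $1$ makes the next breakthrough with probability
$10/12$ and claims both rewards. She expects at least $5/3>1+10/21$.
\end{example}

\begin{example}\label{eg:core}
Let $p$ and $q$ be parallel, with aptitudes $(10,10,10)$ for $p$ and $(9,1,9)$ for
$q$. Every agent has $R_qa_i(q)<R_pa_i(p)$, so the hypothesis of
\cite[Theorem 6.2]{BGK} holds, and the prescribed profile herds on $p$ first. Take
$C=\{1,2\}$, so that $w(p)=1/3$ and $w(q)=9/19$. Let agent $1$ work on $q$ until
the first breakthrough, with $C$ conforming in all other respects. During this
period $\mu=20/3+81/19>10=\rho$, and afterwards $\mu=\rho$. By
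Lemma~\ref{lem:meter}, the coalition gains strictly against that profile.
\end{example}

\end{document}
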